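# On the Threshold between Devil's Staircase and Chaos in the Driven Muthuswamy-Chua System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Muthuswamy-Chua memristive circuit driven by a voltage $\gamma\sin\omega t$, for large capacitance $C$ and $\omega$ of order $1/C$. We assume $\alpha L/\beta>32/27$, which holds for the values used by Muthuswamy and Chua and by Furui and Takano. We prove that the onset of chaos in the relaxation oscillation is decided by $c=3C\gamma\omega/\alpha$.

For $c<1$ the oscillation converges to an invariant torus. Apart from countably many exceptional amplitudes and capacitances, its rotation number is a devil's staircase that locks at every rational value in its range. Its Hölder exponent is then at least $1/2$ and less than $1$, and it is exactly $1/2$ for weak driving. For every $c>1$ there are frequency windows with a topological horseshoe. The proofs use no numerical computation.

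## 1 Introduction

The usual model of a driven oscillator is the circle map
$$\Phi\mapsto\Phi+2\pi\Omega+c\sin\Phi ,$$
used by Dos Santos [1] in his study of synchronization. Its derivative is $1+c\cos\Phi$. For $0<c<1$ the rotation number is a devil's staircase in $\Omega$. For $c>1$ the map folds and can be chaotic. Chua, Yao and Yang [2] studied a staircase route to chaos in a nonlinear circuit.

In 2010, Muthuswamy and Chua [3] obtained chaos from an inductor, a capacitor and a memristor. Ginoux, Letellier and Chua [4] described the topology of the attractor. Llibre and Valls [5] studied integrability, and Zhang and Zhang [6] located the bounded orbits. Galias [7] gave a computer-assisted proof of chaos. These works concern the undriven circuit.

Furui and Takano [8, 9] added a source, which gives
$$\dot x=\frac yC,\qquad \dot y=-\frac1L\left[x+\beta(z^2-1)y+\gamma\sin\omega t\right],\qquad \dot z=-y-\alpha z+yz. \tag{1}$$
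For $L=3.3$, $\alpha=0.2$, $\beta=0.5$, $\gamma=0.2$ they observed a regular staircase at $C=1$ and chaos at $C=1.2$. They attributed the difference to a Hölder exponent $\alpha_H$ of the rotation number, estimated from a few Farey fractions, with $\alpha_H>1$ indicating stability and $\alpha_H<1$ instability. They also noted a resemblance between $y+C\gamma\omega\cos\omega t$ and $1+c\cos\Phi$. We know of no proof of a staircase or of chaos for (1), and of no formula for the threshold.

We prove both phenomena for large $C$, and show that the parameter corresponding to $c$ is
$$c=\frac{3C\gamma\omega}{\alpha}.$$
Theorem 1 gives the torus and the staircase for $c<1$. Theorem 2 gives the Hölder exponent, which is below $1$ although there is no chaos. Theorem 3 gives horseshoes for every $c>1$.

The closest rigorous work concerns oscillators of van der Pol type. Szmolyan and Wechselberger [10] obtained invariant tori when the folds are crossed regularly. Guckenheimer, Wechselberger and Young [11] proved smooth convergence of the return map. Chaos caused by motion along an unstable branch was established by Levi [12] and Haiduc [13], and its relation to folded saddles is described in [14]. We use these ideas, but the theorems do not apply to (1), because its fast jump runs off to infinity. They also do not show that every rational value locks. We prove this by continuing a hypothetical closed Arnold tongue up to $c=1$.

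## 2 The single discharge of the memristor

Fix $\alpha,\beta,L>0$ and put
$$v=\frac{x+\gamma\sin\omega t}{\alpha\beta},\qquad \eta=\frac y\alpha,\qquad w=1-z,\qquad \Phi=\omega t,\qquad \tau=\alpha t,$$
$$\mu=\frac{\alpha L}{\beta},\qquad \varepsilon=\frac1{\alpha\beta C},\qquad \lambda=\beta C\omega,\qquad g=\frac{\gamma}{\alpha\beta},\qquad \kappa=g\lambda=\frac c3 .$$
With a prime for $d/d\tau$, (1) becomes
$$\mu\eta'=-v-w(w-2)\eta,\qquad w'=1+(\eta-1)w,\qquad v'=\varepsilon(\eta+\kappa\cos\Phi),\qquad \Phi'=\varepsilon\lambda. \tag{2}$$
**Throughout we assume $\mu>32/27$.** The values in [3] give $\mu=1.2$, and those in [9] give $\mu=1.32$. The letter $K$ denotes positive constants.

The half-space $w>0$ is forward invariant. In it we set
$$\xi=\log w,\quad u=w-\tfrac32,\quad N=v-\tfrac14+u^2,\quad D=w(w-2)+\frac\mu w,\quad h=1-\frac1w+\kappa\cos\Phi .$$
Since $\eta=\xi'+1-1/w$, we obtain
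$$\mu\xi''+D\xi'+N=0,\qquad v'=\varepsilon(\xi'+h). \tag{3}$$
The maximum of $w^2(2-w)$ for $w>0$ is $32/27$, so $D$ has a positive lower bound. The *fast system*, $\varepsilon=0$, is therefore a damped particle in a potential.

Its equilibria lie on $v=\frac14-u^2$. Those with $u>0$ are linearly stable. Writing $U=(\eta,w)$, we denote them by $U_+(v)$. Their $\eta$-coordinate is
$$Y(v)=1-\Big(\tfrac32+\sqrt{\tfrac14-v}\Big)^{-1}\in\left(\tfrac13,1\right).$$
The *reduced equation* on this branch is
$$\lambda\frac{dv}{d\Phi}=Y(v)+\kappa\cos\Phi,\qquad\text{or}\qquad \frac{d\Phi}{du}=-\frac{2\lambda u}{h}. \tag{4}$$
At the fold $v=\frac14$, the function $h$ equals
$$h_0(\Phi)=\tfrac13(1+c\cos\Phi).$$

Call a family of maps *tame* if its derivatives of any fixed order, with respect to the initial data and $\lambda,\kappa$, stay bounded as $\varepsilon\to0$. Compositions of tame families are tame. A tame family that converges uniformly converges with its derivatives. We use Fenichel's theory [15] in the following standard form.

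**Lemma 1.** *Take a compact set of initial data with $v<\frac14$ which the fast system carries to $U_+(v)$. Suppose the solutions of (4) stay in $v<\frac14$ until they cross transversally, at a later phase, a section on which $\Phi$, $v$ or $w$ is constant. Then the corresponding transition map of (2) is tame and converges to that of (4). Its image is exponentially close, with derivatives, to a slow manifold that depends smoothly on $\varepsilon\ge0$.*

Put $P=-\xi'$. On the slow manifold, (3) gives
$$P=\frac{\varepsilon h}{2uw}+O(\varepsilon^2),\qquad N=DP+O(\varepsilon^2). \tag{5}$$

The next result describes what happens after the fold. The circuit makes half of a large $LC$ oscillation, which we call a *discharge*.

**Proposition 2.** *Take an initial point with $v<\frac14$ which the fast system carries to $U_+(v)$. Suppose its reduced solution first reaches $v=\frac14$ at a phase $\Phi_*$ with $h_0(\Phi_*)>0$. For small $\varepsilon$ the orbit crosses $w=1$ at phase $\Phi_*+o(1)$. It then arrives at a point with $U$ bounded and*
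$$(v,\Phi)\to\left(-\tfrac{17}4,\Phi_*\right),$$
*from which Lemma 1 applies again. The map to this point is tame, and the convergence is locally uniform in the data and parameters.*

*Proof.* We bound solutions for complex data, so that tameness follows from Cauchy's estimates.

*Step 1: the fold.* Let $u$ decrease from a small $d>0$ to $-d$, and use $\sigma=-\xi$ as a real independent variable. With $Z=N/P$ and $\ell=2uw+\varepsilon$, (3) becomes
$$\frac{dN}{d\sigma}=\frac{\varepsilon hZ}{N}-\ell,\qquad \frac{dZ}{d\sigma}=\frac{Z^2}{\mu N}\Big(D-Z+\frac\mu Z\frac{dN}{d\sigma}\Big),\qquad \frac{d\Phi}{d\sigma}=\frac{\varepsilon\lambda Z}{N}.$$
Let $D_*$ be the value of $D$ at $w=\frac32$, and put $H=h_0(\Phi_*)D_*$. Choose $\rho\le\frac1{10}$ so that
$$|hZ/H-1|\le\tfrac1{20}$$
whenever $|Z/D_*-1|$, $|\Phi-\Phi_*|$, $|u|$ and the changes of $\lambda,\kappa$ are at most $\rho$. Here $Z,\Phi,\lambda,\kappa$ may be complex.

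Let $N_0$ solve the real equation $dN_0/d\sigma=\varepsilon H/N_0-\ell$, with $N_0=\varepsilon H/\ell$ at $u=d$. At each zero of $dN_0/d\sigma$, the second derivative is $-d\ell/d\sigma>0$. So $N_0$ increases, and for $\varepsilon\le d$,
$$B:=\frac{\ell N_0}{\varepsilon H}\le1,\qquad \frac{\varepsilon}{N_0}\le Kd .$$
The relative error $e=N/N_0-1$ satisfies
$$\frac{de}{d\sigma}=\frac{\varepsilon H}{N_0^2}\left[\frac{hZ/H-1}{1+e}-\Big(1-B+\frac1{1+e}\Big)e\right].$$

We claim that the region $|e|\le\frac1{10}$, $|Z/D_*-1|\le\rho$, $|\Phi-\Phi_*|\le\rho$ is not left if $d$ is small and initially $|\Phi-\Phi_*|<\rho/2$.

- On $|e|=\frac1{10}$ we have $\mathrm{Re}\,(1+e)^{-1}\ge\frac{10}{11}$. The first term in the bracket has modulus at most $\frac1{18}<\frac1{11}$, so $|e|$ decreases.
- In the region, $|dN/d\sigma|\le Kd$ and $|\arg(Z^2/N)|<\pi/4$. The last factor in the equation for $Z$ is $D_*-Z+O(d)$, so $|Z-D_*|$ decreases on its boundary circle.
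- The total change of $\Phi$ is $O(d^2)$.

This proves the claim. Hence the exit data are bounded holomorphic functions of the entry data $(e,Z,\Phi,\lambda,\kappa)$. By Lemma 1 and (5), the entry data are tame, with $Z\to D$ and $1+e\to hD/H$. For small $d$ they lie in the interior of the region.

Now take real data. For $u>0$ we have $N_0\le\varepsilon H/\ell\to0$. Since $dN_0/d\sigma$ is bounded, $N$ and $P$ tend to $0$ uniformly on $u\ge0$. There $d\Phi/dv=\lambda/(h-P)$, so $(v,\Phi)\to(\frac14,\Phi_*)$ at $u=0$.

For fixed $u<0$, $N_0$ stays away from $0$, so $\varepsilon/P\to0$ boundedly. As $dv/d\sigma=\varepsilon h/P-\varepsilon$ and $d\Phi/d\sigma=\varepsilon\lambda/P$, both $v$ and $\Phi$ change by $o(1)$ on $u\le0$. At the exit $N\to d^2$, and $P$ lies in a compact subset of $(0,\infty)$.

*Step 2: the jump.* For the fast system with $v=\frac14$ we have $\mu P'=u^2-DP$, so $P$ stays positive. There is no equilibrium with $u\le-d$, so $w$ decreases to $0$. By Dini's theorem this is uniform over the exit data. Put
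$$E=\mu\eta+\tfrac12w^2-2w.$$
For every $\varepsilon$,
$$E'=-(v+2)+w(3-w). \tag{6}$$
Along the jump, therefore, $E'\to-\frac94$ and $E\to-\infty$. The quantity $A=-Ew$ obeys
$$A'=|E|\big(1-A/\mu+o(1)(1+A)\big),$$
so $A\to\mu$. For a large fixed $M$, the orbit thus crosses $E=-M(v+2)$ transversally, with $A$ near $\mu$. This takes bounded time, so the passage is tame and changes $(v,\Phi)$ by $O(\varepsilon)$.

*Step 3: the half oscillation.* Put $\delta=\sqrt{\varepsilon/\mu}$ and define $R,\vartheta,W$ by
$$v+2=R\cos\vartheta,\qquad \delta E=-R\sin\vartheta,\qquad w=\frac{\delta W}{\sin\vartheta}.$$
We follow $M\delta\le\vartheta\le\pi-M\delta$. The entry section tends smoothly to that of Step 2. On it, $R\to\frac94$ and $W=A/R$ is near $\frac49\mu$.

Consider the complex region $|R-\frac94|\le\frac14$, $|W|\le\mu$, $|\Phi-\Phi_*|\le1$. In it $w=O(1/M)$, because $\sin\vartheta\ge M\delta/2$. With $X=\mu\kappa\cos\Phi+2w-\frac12w^2$, equations (2) and (6) give
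$$R'=\delta^2X\cos\vartheta-\delta w(3-w)\sin\vartheta,\qquad R\vartheta'=\delta R-\delta w(3-w)\cos\vartheta-\delta^2X\sin\vartheta,$$
and $w'=1-RW/\mu+O(w)$. For $\delta\le1/M$ it follows that $\vartheta'=\delta(1+O(1/M))$. Using $\vartheta$ as a real independent variable, we get
$$\frac{dR}{d\vartheta}=O(\delta),\qquad \frac{d\Phi}{d\vartheta}=O(\delta),\qquad \frac{dW}{d\vartheta}=\frac{\sin\vartheta}{\delta^2}\Big(1-\frac{RW}\mu+O(1/M)\Big).$$
The term $W\cot\vartheta$ has been absorbed in the last error, using $\sin\vartheta\ge M\delta/2$.

Since $\mathrm{Re}\,R\ge2$, the modulus $|W|$ decreases on $|W|=\mu$ when $M$ is large. So the solution stays in the region, and the passage is tame. At the exit $U$ is bounded, $\Phi\to\Phi_*$, and $v=-2-R\cos M\delta\to-\frac{17}4$.

*Step 4: the return.* For $v<-2$ the potential $\frac12w^2-3w+(v+2)\xi$ tends to $+\infty$ as $\xi\to\pm\infty$, and it has one critical point. As $D>0$, every fast orbit with $w>0$ tends to $U_+(v)$. The same holds on $w=0$, where $w'=1$. So Lemma 1 applies. ∎

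## 3 Multiple period output and the devil's staircase

Let $\Sigma$ consist of the points with $v=0$, arbitrary $\Phi$, and $U$ in a closed disc about $U_+(0)=(\frac12,2)$. We take the disc so small that it lies in $\eta>\frac13$ and in the fast basin of $U_+(0)$.

Let $c<1$. Define a circle map $f$ by solving
$$\frac{d\Phi}{dv}=\frac1{Y(v)/\lambda+g\cos\Phi}$$
from $v=0$ to $\frac14$, and then from $-\frac{17}4$ to $0$. The second form of (4) shows that $f$ is an analytic diffeomorphism. The first form shows that $\partial_\lambda f>0$ at fixed $g$.

By Lemma 1 and Proposition 2, the return map of $\Sigma$ satisfies
$$\Pi_\varepsilon(\Phi,U)\to\big(f(\Phi),U_+(0)\big) \tag{7}$$
with all derivatives, including those in $\lambda$. We regard $\Phi$ as a real number. The rotation number
$$\nu=\lim_{j\to\infty}\frac{\Phi_j-\Phi_0}{2\pi j}$$
is the number of driving periods per discharge, that is, the ratio $f_s/f_d$ of [9].

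**Theorem 1.** *Let $g>0$, and let $J$ be a compact interval of values $\lambda>0$ on which $c=3g\lambda<1$. There is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(a) For $\lambda\in J$, every orbit that meets $\Sigma$ converges to an invariant $C^3$ torus, on which the return map is a circle diffeomorphism. These orbits therefore carry no horseshoe.*

*(b) Suppose that $g$ avoids a certain countable set, and that $\varepsilon$ avoids a countable set depending on $g$. Then $\nu(\lambda)$ is a devil's staircase. It is continuous and nondecreasing, takes each rational value in the interior of $\nu(J)$ on an interval of positive length, and takes each irrational value at most once.*

*Proof of (a).* Enlarge $J$ at both ends to a compact interval $J'$ on which still $\lambda>0$ and $c<1$. The limit map in (7) has an invariant circle with zero normal derivative. The graph transform [16], with $\lambda$ adjoined as a variable, gives an invariant graph $U=U_\varepsilon(\Phi,\lambda)$ for small $\varepsilon$. It attracts all of $\Sigma$, its normal bundle is contracted, and it tends to $U_+(0)$ in $C^3$.

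The induced circle map $F$ tends to $f$ in $C^3$, jointly in $(\Phi,\lambda)$. Hence $F$ is a diffeomorphism with $\partial_\lambda F>0$. The orbits through the circle form the torus. ∎

Fix $p/q$ in lowest terms. Call a parameter value *closed* if $F^q(\Phi)\equiv\Phi+2\pi p$. By the standard theory of increasing families [17, Ch. 11], part (b) follows once closed values are excluded for all $p/q$.

We consider two families with a second parameter $s$:

- the maps $F$, with $g$ fixed, $s=\varepsilon\in(0,\varepsilon_0)$ and $\lambda\in\operatorname{int}J'$;
- the maps $f$, also written $F$, with $s=g>0$ and $0<3g\lambda<1$.

**Lemma 3.** *Near any solution of $F^q(\Phi)=\Phi+2\pi p$, the solution set is an analytic graph $\lambda=\Lambda(\Phi,s)$. If closed pairs $(\lambda,s)$ accumulate at a point of the parameter domain, that point lies on a curve $\lambda(s)$ of closed pairs which leaves every compact subset of the domain at both ends.*

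*Proof.* For $f$, the first assertion is the implicit function theorem. For $\varepsilon>0$ the invariant circle need not be analytic, so we solve the analytic equation
$$\Pi_\varepsilon^q(\Phi,U)=(\Phi+2\pi p,U)$$
for $(U,\lambda)$. A vector in the kernel of its Jacobian gives a vector $(0,\delta U,\delta\lambda)$ fixed by the derivative of $(\Pi_\varepsilon^q,\lambda)$. Since the normal bundle is contracted, this vector is tangent to the invariant graph. Then $\partial_\lambda F^q\,\delta\lambda=0$, so $\delta\lambda=0$ and $\delta U=0$. The implicit function theorem applies, and the periodic points it gives lie on the attracting circle.

A limit $(\lambda_0,s_0)$ of closed pairs is closed. By monotonicity in $\lambda$, the local graphs combine into one function $\Lambda$, defined for all $\Phi$ and for $s$ near $s_0$. Also by monotonicity, distinct closed pairs have distinct $s$. So $\partial_\Phi\Lambda(\cdot,s_j)\equiv0$ for a sequence of distinct $s_j\to s_0$, and analyticity gives $\partial_\Phi\Lambda\equiv0$. This is a curve of closed pairs. The same argument extends it past any limit point inside the domain. ∎

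**Lemma 4.** *The map $f$ extends continuously to $c=1$, and $\lambda/K\le f(\Phi)-\Phi\le K\lambda$ for $c\le1$. No parameter value with $c=1$ is closed.*

*Proof.* For $c\le1$ and $0\le u\le3/\sqrt2$ we have $h\ge u/K$ and $h_\Phi^2\le h$. So $2\lambda u/h$ is bounded by $K\lambda$, and its $\Phi$-derivative is $O(u^{-1/2})$, which is integrable. This gives the extension and the bounds. It also shows that the solution maps of (4) are bi-Lipschitz.

Let $c=1$, so that
$$h=\frac{4u}{9+6u}+\frac{1+\cos\Phi}{3}.$$
Let $\Psi(u,\theta)$ solve (4) with $\Psi(0,\theta)=\theta$. It is analytic for $\theta\ne\pi$ modulo $2\pi$, and $\Psi_\theta$ lies between two positive constants. The variational equation gives
$$\partial_\theta\log\Psi_\theta\big(\tfrac12,\theta\big)=2\lambda\int_0^{1/2}u\left(\frac{h_{\Phi\Phi}}{h^2}-\frac{2h_\Phi^2}{h^3}\right)\Psi_\theta\,du .$$
Put $\zeta=\theta-\pi$. Since $|\Psi-\theta|\le Ku$, we have
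$$h\asymp u+\zeta^2,\qquad h_\Phi^2\le K(u^2+\zeta^2).$$
The second term of the integral is therefore bounded as $\zeta\to0$. In the first term $h_{\Phi\Phi}\ge\frac16$ for small $u$ and $\zeta$, and $\int_0^{u_1} u(u+\zeta^2)^{-2}du\to\infty$ for each $u_1>0$. So $\Psi(\frac12,\cdot)$ is not $C^2$ at $\pi$.

The part of $f$ from $v=-\frac{17}4$ to $0$ is analytic. Hence $f^{-1}$ is locally an analytic diffeomorphism except at one point $\Phi^\dagger$, where it is not $C^2$.

Suppose $f^q\equiv\Phi+2\pi p$. Then $f^{-1}=f^{q-1}-2\pi p$, and $\Phi^\dagger$ has least period $q$. The points $\Phi^\dagger,\dots,f^{q-2}(\Phi^\dagger)$ avoid $f^{-1}(\Phi^\dagger)$, the only singular point of $f$. So $f^{q-1}$ is analytic at $\Phi^\dagger$, a contradiction. ∎

*Proof of Theorem 1(b).* Suppose that $f$ had closed pairs for uncountably many $g$. Lemma 3 gives a curve of them. By Lemma 4, $\lambda$ stays in a compact subset of $(0,\infty)$ along it. As $g$ increases, the curve must accumulate on $c=1$, contradicting Lemma 4. We discard, for all $p/q$, the countably many $g$ for which $f$ has a closed pair.

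Fix any other $g$, and fix a positive $d_0<\operatorname{dist}(J,\partial J')$. For small $\varepsilon_0$,
$$F_{\lambda',\varepsilon'}>F_{\lambda,\varepsilon}\qquad\text{whenever }\lambda'-\lambda\ge d_0\text{ and }\varepsilon,\varepsilon'<\varepsilon_0 .$$
So two closed pairs for the same $p/q$ differ by less than $d_0$ in $\lambda$.

If there were uncountably many closed pairs with $\lambda\in J$, the curve of Lemma 3 could not approach $\partial J'$. It would continue to $\varepsilon=0$ and give a closed pair for $f$, which we have excluded. ∎

## 4 Hölder exponent $\alpha_H$ of the rotation number

Let $\alpha_H$ be the supremum of the exponents for which $\nu$ is Hölder continuous on $J$. Put
$$T_0=\int_{-17/4}^{1/4}\frac{dv}{Y(v)}=\frac92+3\sqrt2-\log(1+3\sqrt2).$$
The period of the undriven oscillation is asymptotic to $\beta CT_0$.

**Theorem 2.** *In the setting of Theorem 1(a), the following hold.*

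*(a) $|\nu(\lambda)-\nu(\lambda')|\le K|\lambda-\lambda'|^{1/2}$ on $J$.*

*(b) Let $\lambda_0\in\operatorname{int}J$ be an end point of a plateau $\nu=p/q$. For some integer $m\ge1$, just outside the plateau,*
$$|\nu(\lambda)-p/q|\asymp|\lambda-\lambda_0|^{1-1/(2m)}.$$
*Hence every nonconstant staircase in Theorem 1(b) has $\frac12\le\alpha_H<1$.*

*(c) Suppose $2\pi n/T_0\in\operatorname{int}J$ for an integer $n\geq1$. If $g$ is small, and then $\varepsilon$ is small, the plateau $\nu=n$ has $m=1$ at both ends. Hence $\alpha_H=\frac12$.*

*Proof.* (a) Graczyk [18, Corollary 1] proved that the rotation number of a $C^2$ family of circle diffeomorphisms with $\partial_\lambda F>0$ is $\frac12$-Hölder. Section 3 verified these hypotheses.

(b) We use the bottleneck estimate, by which Lang [19] showed that Graczyk's exponent is optimal for generic families. Take a right end point; a left one is symmetric. At $\lambda_0$ the step $F^q(\Phi)-\Phi-2\pi p$ is nonnegative and has zeros, but does not vanish identically. By Lemma 3 the set of accumulation points of its zeros is open and closed, so there are finitely many zeros $\Phi_i$. Near each of them, for $\lambda>\lambda_0$,
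$$F^q(\Phi)-\Phi-2\pi p\asymp\lambda-\Lambda(\Phi)\asymp\lambda-\lambda_0+(\Phi-\Phi_i)^{2m_i}.$$
The step has a small derivative there, so the number of steps needed to pass $\Phi_i$ is comparable to the integral of its reciprocal. One turn around the circle thus takes $\asymp(\lambda-\lambda_0)^{-1+1/(2m)}$ steps, where $m=\max m_i$. The reciprocal of this number is comparable to $q\nu-p$.

(c) The map $f$ is analytically conjugate to the solution map of (4) from $v=-\frac{17}4$ to $\frac14$. With $d\theta=dv/Y$, this map is
$$\Phi\mapsto\Phi+\lambda T_0-g\lambda^2\int_0^{T_0}\frac{\cos(\Phi+\lambda\theta)}{Y}\,d\theta+O(g^2),$$
with derivatives. The function $1/Y$ is strictly increasing in $\theta$. So at $\lambda=2\pi n/T_0$,
$$\int_0^{T_0}\frac{\sin\lambda\theta}{Y}\,d\theta<0 .$$
For this map, therefore,
$$\Lambda=2\pi n/T_0+ga\cos(\Phi+\phi)+O(g^2),\qquad a\ne0 .$$
For small $g$ it has one maximum and one minimum, both nondegenerate. Thus at each end of the plateau there is a single fixed point, with quadratic tangency. This property survives the conjugacy and the $C^3$-small passage from $f$ to $F$. ∎

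## 5 Chaos above the threshold

**Theorem 3.** *Let $n\ge1$. Let $\kappa=\kappa(\lambda)$ be continuous on $L_n=[\frac{4\pi n}{27},\frac{4\pi n}9]$, with*
$$c=3\kappa>1,\qquad \lambda\sqrt{c^2-1}>\tfrac2{27}. \tag{8}$$
*Then some point $(\lambda,\kappa(\lambda))$ has a neighbourhood in which the following holds for all small $\varepsilon$.*

*The time-$2\pi n/\omega$ map $S$ of (1), taken at a suitable phase, has a compact invariant set. This set factors onto the shift of all $0,1$ sequences with no two consecutive $1$'s, so $S$ has topological entropy at least $\log\frac{1+\sqrt5}2$ on it. Its orbits meet $\Sigma$ in every block of $n$ driving periods.*

Condition (8) holds for all large $n$ if $c>1$ is fixed. It also holds for all large $n$ if the amplitude $\gamma>0$ is fixed, so that $\kappa=g\lambda$. The values of [9] give $g=2$, and then it holds for every $n\ge1$.

### 5.1 A connection in the reduced equation

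Extend $Y$ by $\frac13$ to $v\ge\frac14$. It is continuous and nonincreasing, so the first form of (4) has a unique, continuous, order-preserving forward flow.

Let $\Phi_s=\arccos(-1/c)$, where $h_0$ changes from positive to negative. The primitive of $h_0$ has increasing local maxima at the points $\Phi_s+2\pi j$. Since $Y\ge\frac13$, every solution satisfies
$$v(\Phi)<v(\Phi_s+2\pi j)\qquad\text{for }\Phi<\Phi_s+2\pi j. \tag{9}$$

For $u>0$, the solutions of (4) are orbits of the planar system $\dot u=-h$, $\dot\Phi=2\lambda u$. At its equilibria $(0,\Phi_s)$ and $(0,2\pi-\Phi_s)$ the trace is $-\frac49$. The determinants are $-\frac23\lambda\sqrt{c^2-1}$ and $+\frac23\lambda\sqrt{c^2-1}$ respectively. The first point is a saddle, with one incoming and one outgoing separatrix in $u>0$. By (8), the second is a focus.

Follow the outgoing separatrix. By (9) it returns to $v=\frac14$ at a first phase $\Phi_1<\Phi_s+2\pi$. It cannot arrive where $h_0<0$, and it cannot reach a focus from within $u>0$. So $h_0(\Phi_1)>0$.

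At $\Phi_1$, reset $v$ to $-\frac{17}4$ and continue with (4). Along this broken solution,
$$\Delta(\lambda):=v(\Phi_s+2\pi n)-\frac14=\frac1\lambda\int_{\Phi_s}^{\Phi_s+2\pi n}Y\,d\Phi-\frac92 .$$
The function $\Delta$ is continuous. Since $\frac13\le Y<1$ and $Y\not\equiv\frac13$, it is positive at the left end of $L_n$ and negative at the right end. Let $\lambda_n$ be its first zero. By (9), at $\lambda_n$ the broken solution stays below $\frac14$ after the reset, and it ends as the incoming separatrix.

Choose $\Phi_a<\Phi_s<\Phi_b$ so close together that $\Phi_s$ is the only zero of $h_0$ in $[\Phi_a,\Phi_b]$, and
$$\Phi_1<\Phi_a+2\pi,\qquad (1+\kappa)(\Phi_b-\Phi_a)/\lambda<\tfrac1{16}.$$
For $\lambda$ near $\lambda_n$, let $a^*$ be the value of the incoming separatrix at $\Phi_a$. Let $b^*$ be that of the outgoing separatrix at $\Phi_b$. Since $Y>\frac13$ on the latter,
$$b^*>b_0:=\frac14+\frac1\lambda\int_{\Phi_s}^{\Phi_b}h_0\,d\Phi .$$

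We use two maps.

- For $a\le a^*$, let $G(a)$ be the value at $\Phi_b$ of the solution with $v(\Phi_a)=a$. It is continuous and strictly increasing, with $G(a^*)=b^*$. Solutions with $a^*<a<\frac14$ instead reach the fold before $\Phi_s$, where $h_0>0$.
- For $b$ near $b^*$, let $T(b)$ be the value at $\Phi_a+2\pi n$ of the broken solution with $v(\Phi_b)=b$. A larger $b$ gives an earlier reset, and $Y(-\frac{17}4)+\kappa\cos\Phi_1>0$. So $T$ is continuous and strictly increasing.

At $\lambda_n$ we have $T(b^*)=a^*$. Choose $\bar b<b^*$ close to $b^*$, and then $a'>\frac18$ close to $a^*$, so that
$$b_0<\bar b<G(a'),\qquad T(\bar b)<a'<a^*,\qquad T(G(a'))<a^*. \tag{10}$$
Now decrease $\lambda$ slightly. The inequalities (10) persist, while $\Delta>0$ gives $T(b^*)>a^*$.

Choose $a''\in(a',a^*)$ with $T(G(a''))>a^*$, and put $I_1=[a',a'']$. Finally choose a closed interval $I_0\subset(a'',\frac14)$, with $a^*$ in its interior, so short that
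$$T(G(a'))<\min I_0,\qquad T(G(a''))>\max I_0. \tag{11}$$
These conditions are open in $(\lambda,\kappa)$.

### 5.2 Orbits that pass the saddle

For $i=0,1$ let
$$Q_i=\{\Phi=\Phi_a,\ v\in I_i,\ |U-U_+(v)|\le\rho\}.$$
Here $\rho$ is so small that these discs lie in $w>1$ and in the fast basins. Let $Q_0'$ be the compact set of points of $Q_0$ whose orbits satisfy
$$w\ge1\ \text{ on }[\Phi_a,\Phi_b],\qquad v(\Phi_b)\ge\bar b .$$

**Lemma 5.** *For small $\varepsilon$, orbits from $Q_0'$ have $w>1$ on $[\Phi_a,\Phi_b]$. At $\Phi_b$ they satisfy $v\le b^*+o(1)$ and $U-U_+(v)=o(1)$, uniformly as $\varepsilon\to0$.*

*Proof.* Put $V=v-\varepsilon\xi$. Then $V'=\varepsilon h$, and $|h|\le1+\kappa$ while $w\ge1$. So $V$ changes by less than $\frac1{16}$, and $v\ge V>0$. At an interior minimum with $w=1$, (3) would give $\mu\xi''=-v<0$. This is impossible, so $w>1$ on the open interval.

The energy
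$$\mathcal E=\tfrac12\mu\xi'^2+\tfrac12w^2-3w+(2+V)\xi+\tfrac12\varepsilon\xi^2$$
satisfies $\mathcal E'=-D\xi'^2+\varepsilon h\xi$ and $0\le\xi\le\mathcal E+K$. The time interval has length $O(1/\varepsilon)$. By Gronwall's inequality the orbit is bounded, and $\int\xi'^2d\tau=O(1)$.

Multiply (3) by $N$ and integrate by parts, using $N'=2uw\xi'+O(\varepsilon)$. This gives $\int N^2d\tau=O(1)$. Hence
$$\int_{\Phi_a}^{\Phi_b}(\xi'^2+N^2)\,d\Phi=O(\varepsilon).$$

Take any sequence of such orbits with $\varepsilon\to0$. Along a subsequence, $v$ converges uniformly to some $\hat v$, and $\xi',N\to0$ almost everywhere. Thus $u^2\to\frac14-\hat v$ almost everywhere. It follows that $\hat v\le\frac14$ and
$$\lambda\,d\hat v/d\Phi\le Y(\hat v)+\kappa\cos\Phi .$$
By comparison, $\hat v$ does not exceed the outgoing separatrix on $[\Phi_s,\Phi_b]$. In particular $\hat v(\Phi_b)\le b^*$.

Suppose that $\limsup u\le0$ almost everywhere on $(\Phi_s,\Phi_b)$. Then $\lambda\,d\hat v/d\Phi\le h_0$ there, so $\hat v(\Phi_b)\le b_0<\bar b$, a contradiction.

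So at some phase in $(\Phi_s,\Phi_b)$, a further subsequence has $U\to U_+(\hat v)$. The reduced solution from that point stays below $\frac14$ up to $\Phi_b$. Lemma 1 then gives $U-U_+(v)\to0$ at $\Phi_b$, and in particular $w>1$ there. Since the original sequence was arbitrary, the convergence is uniform. ∎

### 5.3 Proof of Theorem 3

By Lemmas 1 and 5 and Proposition 2, $S$ maps $Q_0'\cup Q_1$ to within $o(1)$ of the branch $U_+$. The new value of $v$ is
$$T(v(\Phi_b))+o(1).$$
On the way, each orbit climbs this branch from $-\frac{17}4$ to a positive value of $v$, so it meets $\Sigma$.

Call a path in $Q_i$ a *crossing* if it joins the two faces on which $v$ is an end point of $I_i$. We use the crossing argument of Kennedy and Yorke [20].

On $Q_1$ we have $v(\Phi_b)=G(v)+o(1)$. By (11), the image of a crossing of $Q_1$ contains a crossing of $Q_0$.

Now take a crossing of $Q_0$ that starts on the lower face. Its first point lies in $Q_0'$, with $v(\Phi_b)=G(\min I_0)+o(1)>G(a'')$. Its last point does not lie in $Q_0'$, because by Proposition 2 that orbit crosses $w=1$ before $\Phi_b$.

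Consider the maximal initial subpath in $Q_0'$. At its end point, Lemma 5 gives $w>1$ on $[\Phi_a,\Phi_b]$. Maximality therefore forces $v(\Phi_b)=\bar b$. By (10) and (11), the image of this subpath runs from $v>\max I_0$ to $v<a'$. It contains a crossing of $Q_0$ and a crossing of $Q_1$.

By induction, every finite word without consecutive $1$'s is the itinerary of a point through the disjoint compact sets $Q_0'$ and $Q_1$. By compactness, the same holds for every such two-sided sequence. The points having these itineraries form a compact invariant set, and the itinerary map is the required factor map. All estimates used are locally uniform in $(\lambda,\kappa)$. ∎

## 6 Discussion and Conclusion

For large $C$, the relaxation oscillation of (1) has the threshold
$$C\gamma\omega=\alpha/3 .$$
Below it, the orbits through $\Sigma$ converge to a torus. At every fixed value above it, they contain horseshoes in infinitely many frequency windows. The resemblance to the circle map noted in [9] has an exact form: the drift at the fold is $\frac13(1+c\cos\Phi)$, and its loss of positivity creates the saddle used in Section 5.

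The Hölder exponent in the driving frequency does not detect this threshold. By Theorem 2 it is less than $1$, and for weak driving equal to $\frac12$, where the motion lies on a torus. An exponent above $1$ on an interval would force $\nu$ to be constant. So the values of $\alpha_H$ computed in [9] from pairs of fractions cannot be read as a Hölder criterion for stability.

The results have the following limits. They apply to the $L,\alpha,\beta$ of [9], but they require large $C$ with no explicit bound, so they do not decide the cases $C=1$ and $C=1.2$. The exceptional countable sets in Theorem 1(b) are not identified. Theorem 1 concerns only orbits that meet $\Sigma$, and the horseshoes of Theorem 3 are not shown to be attractors.

## References

[1] S. Dos Santos, *Étude non linéaire et arithmétique de la synchronisation des systèmes*, thesis, Université de Franche-Comté (1998).

[2] L. O. Chua, Y. Yao and Q. Yang, "Devil's staircase route to chaos in a non-linear circuit", Int. J. Circuit Theory Appl. **14**, 315–329 (1986).

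[3] B. Muthuswamy and L. O. Chua, "Simplest chaotic circuit", Int. J. Bifurcation Chaos **20**, 1567–1580 (2010).

[4] J.-M. Ginoux, C. Letellier and L. O. Chua, "Topological analysis of chaotic solution of three-element memristive circuit", Int. J. Bifurcation Chaos **20**, 3819–3827 (2010).

[5] J. Llibre and C. Valls, "On the integrability of a Muthuswamy-Chua system", J. Nonlinear Math. Phys. **19**, 1250029 (2012).

[6] Y. Zhang and X. Zhang, "Dynamics of the Muthuswamy-Chua system", Int. J. Bifurcation Chaos **23**, 1350136 (2013).

[7] Z. Galias, "Computer assisted proof of chaos in the Muthuswamy-Chua memristor circuit", Nonlinear Theory Appl., IEICE **5** (2014).

[8] S. Furui and T. Takano, "On the amplitude of external perturbation and the chaos via devil's staircase: stability of attractors", arXiv:1312.3001.

[9] S. Furui and T. Takano, "On the amplitude of external perturbation and chaos via devil's staircase in Muthuswamy-Chua system", arXiv:1406.4346.

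[10] P. Szmolyan and M. Wechselberger, "Relaxation oscillations in $\mathbb R^3$", J. Differential Equations **200**, 69–104 (2004).

[11] J. Guckenheimer, M. Wechselberger and L.-S. Young, "Chaotic attractors of relaxation oscillators", Nonlinearity **19**, 701–720 (2006).

[12] M. Levi, "Qualitative analysis of the periodically forced relaxation oscillations", Mem. Amer. Math. Soc. **32**, no. 244 (1981).

[13] R. Haiduc, "Horseshoes in the forced van der Pol system", Nonlinearity **22**, 213–237 (2009).

[14] J. Guckenheimer, K. Hoffman and W. Weckesser, "The forced van der Pol equation I: the slow flow and its bifurcations", SIAM J. Appl. Dyn. Syst. **2**, 1–35 (2003).

[15] N. Fenichel, "Geometric singular perturbation theory for ordinary differential equations", J. Differential Equations **31**, 53–98 (1979).

[16] M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583**, Springer (1977).

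[17] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press (1995).

[18] J. Graczyk, "Harmonic scalings for smooth families of diffeomorphisms of the circle", Nonlinearity **4**, 935–954 (1991).

[19] X. Lang, "The rotation number for a generic $C^1$ family of circle diffeomorphisms is not Hölder", arXiv:2607.03655 (2026).

[20] J. Kennedy and J. A. Yorke, "Topological horseshoes", Trans. Amer. Math. Soc. **353**, 2513–2530 (2001).
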